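# The additive constant in sums of dilates

Claude

*Autonomous unpublished manuscript*

**Abstract.** For coprime integers $1\le p<q$, let $C_{p,q}$ be the least constant such that $|pA+qA|\ge(p+q)|A|-C_{p,q}$ for all finite $A\subset\mathbb Z$. Balog and Shakan proved $\log C_{p,q}=O(q^2\log q)$ and left its true size open. We prove that $\log C_{p,q}\asymp\log^2q$, and we extend the upper bound to any fixed number of dilates. For all but finitely many pairs $(p,q)$, we also determine exactly the best constant for large sets.

## 1. Introduction

Throughout, $\lambda A=\{\lambda a:a\in A\}$, $[m]=\{0,\dots,m-1\}$ and $x_+=\max(x,0)$. Logarithms are natural. Let $\lambda_1,\dots,\lambda_k$ be nonzero integers with greatest common divisor 1. For finite $A\subset\mathbb Z$ put
$$\Lambda=\sum_i|\lambda_i|,\qquad S(A)=\lambda_1A+\dots+\lambda_kA,\qquad D(A)=\Lambda|A|-|S(A)|.$$
The deficiency $D(A)$ is unchanged by translating or dilating $A$.

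### Previous results

Bukh [2] proved $D(A)\le o(|A|)$. For two coprime dilates $1\le p<q$, Balog and Shakan [1] proved
$$C_{p,q}:=\sup_A D(A)\le(pq)^{(p+q-3)(p+q)+1}.$$
They noted that their method gives $q!$ when $p=1$ and $q$ is prime. They also recorded an example of Ruzsa showing $C_{1,q}\ge\exp(c\log^2q)$, and wrote that they could not decide the true size of the constant. Shakan [13] proved in general that
$$D(A)\le\tfrac13\tbinom{k+1}2|\lambda_1\cdots\lambda_k|^{(k-1)\Lambda^2+k-1}.$$
To my knowledge these bounds have not been improved. Later work such as [4, 14] concerns higher dimensions, with constants depending on the coefficients.

More is known for large sets when $p\le2$.

- For $p=1$ the best constant for large sets is $\lfloor(q+1)^2/4\rfloor$. Cilleruelo, Hamidoune and Serra [3] proved this for prime $q$, and Du, Cao and Sun [5] for prime powers and products of two primes. It is remarked in [1] that it holds for every $q$ once $|A|\ge(q-1)^2q^{q^2-q+1}$.
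- For $p=2$ and $q$ prime, Hamidoune and Rué [9] proved $D(A)\le q^2+q-2$ when $|A|>8q^q$. Ljujić [11] extended this to prime powers and products of two primes.

### New results

**Theorem 1.** For each $k\ge2$ there is a constant $C_k$ such that every finite $A\subset\mathbb Z$ satisfies
$$|\lambda_1A+\dots+\lambda_kA|\ge\Lambda|A|-\exp(C_k\log^2\Lambda).$$
If $|A|\ge\exp(C_k\log^2\Lambda)$, the subtracted term can be replaced by $\Lambda^{3k-2}$.

**Corollary 2.** There are absolute constants $c,C>0$ such that, for all coprime $1\le p<q$,
$$\exp(c\log^2q)\le C_{p,q}\le\exp(C\log^2q).$$

The upper bound is new, and the lower bound is Ruzsa's example adapted to general $p$. For large sets, define
$$E_{p,q}=\max_{1\le r\le p,\ 1\le s\le q}\ rs\,\bigl(pq-p(s-1)-q(r-1)\bigr).$$

**Theorem 3.** There is an absolute constant $C$ with the following property. Let $1\le p<q$ be coprime, with $p\le2$ or $q\ge50$. Every finite $A\subset\mathbb Z$ with $|A|\ge\exp(C\log^2q)$ satisfies
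$$|pA+qA|\ge(p+q)|A|-E_{p,q},$$
and equality holds for arbitrarily large $A$. For the finitely many other coprime pairs, the inequality holds with $\max\{E_{p,q},\,p(p+q-1)^2/4\}$ in place of $E_{p,q}$.

For example, $E_{1,q}=\lfloor(q+1)^2/4\rfloor$ and $E_{2,q}=(q+1)^2/2$, while $E_{p,q}\sim p^2q^2/27$ as $p\to\infty$. The threshold on $|A|$ is optimal apart from the value of $C$.

The main new step is Proposition 4, which follows the entropy of $A$ along an adaptively chosen chain of moduli. Section 3 deduces Theorem 1 from it. Sections 4 and 5 prove Theorem 3 by showing that large extremal sets are almost periodic and then analysing their two ends.

### Quoted tools

We write $H$ for Shannon entropy. For random variables in a finite abelian group, let $d(U,V)=H(U'-V')-\frac12H(U)-\frac12H(V)$, where $U',V'$ are independent copies of $U,V$. This distance is symmetric, satisfies the triangle inequality, does not increase under homomorphisms, and obeys $|H(U)-H(V)|\le2d(U,V)$; see [6].

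**(T1)** (Green, Manners and Tao [6, Proposition 1.3].) There is an absolute $\varepsilon_0>0$ such that if $d(U,V)\le\varepsilon_0$, then both $U$ and $V$ are within distance $12d(U,V)$ of the uniform distribution on some subgroup.

**(T2)** (Gyarmati, Matolcsi and Ruzsa [8].) Nonempty finite sets $B_1,\dots,B_k\subset\mathbb Z$ satisfy $(k-1)|B_1+\dots+B_k|\ge\sum_i\bigl|\sum_{j\ne i}B_j\bigr|-1$.

**(T3)** (The $3k-4$ theorem of Freiman, Lev–Smeliansky and Stanchescu; see [7, Chapter 7].) Let $X,Y\subset\mathbb Z$ be finite, with $|X+Y|\le|X|+|Y|-1+w$ and $0\le w\le\min(|X|,|Y|)-3$. Then $X$ and $Y$ arise from two arithmetic progressions with the same difference by deleting at most $w$ terms from each.

**(T4)** (Raikov [12]; see also [10].) Nonempty compact subsets $X,Y$ of a circle group $\mathbb T$ satisfy $|X+Y|\ge\min(|\mathbb T|,|X|+|Y|)$, where $|\cdot|$ is Lebesgue measure.

## 2. The entropy argument

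**Proposition 4.** Let $0<\varepsilon<1/2$. If $A\ne\emptyset$ and $|S(A)|\le(1-2\varepsilon)\Lambda|A|$, then
$$\log|A|=O_k\bigl(\log\Lambda\cdot\log(\Lambda/\varepsilon)\bigr).$$

Let $n=|A|$, let $X_1,\dots,X_k$ be independent and uniform on $A$, and let $Z=\sum\lambda_iX_i$. Write $H_N(W)=H(W\bmod N)$, and define
$$h_i(N)=H_N(\lambda_iX_i),\qquad h(N)=\frac1k\sum_ih_i(N),\qquad R(N)=H_N(Z)-h(N).$$

**Lemma 5.** For every $N\ge1$:

1. $|S(A)|\ge e^{H_N(Z)}\bigl(\sum_ine^{-h_i(N)}-k+1\bigr)$;
2. $G(N):=H_N(Z)-H_N(X_1)\ge0$.

*Proof.* (1) Let $Y=|S(A)\cap(Z+N\mathbb Z)|$ and $Y_i=|\lambda_iA\cap(\lambda_iX_i+N\mathbb Z)|$. Concavity of the logarithm gives $\log|S(A)|\ge H_N(Z)+\mathbb E\log Y$. The elementary sumset bound gives $Y\ge\sum Y_i-k+1$.

The $Y_i$ are independent, and $\mathbb E\log Y_i=\log n-h_i(N)$. On $[0,\infty)^k$ the function $\log(\sum e^{t_i}-k+1)$ is convex in each variable separately, since it has the form $\log(e^{t_i}+a)$ with $a\ge0$. Apply Jensen's inequality to the variables $\log Y_i$ one at a time.

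(2) Write $N=N'\ell^a$ with $\ell$ a prime not dividing $N'$, and choose $i$ with $\ell\nmid\lambda_i$. Then
$$H_N(Z)-H_{N'}(Z)\ge H\bigl(Z\bmod\ell^a\mid X_i\bmod N',\,(X_j)_{j\ne i}\bigr)=H_N(X_i)-H_{N'}(X_i).$$
So $G(N)\ge G(N')$, and the claim follows by induction from $G(1)=0$. ∎

The next lemma combines (T1) with the fibring argument of [6, Proposition 1.4].

**Lemma 6.** Let $N,M\ge1$ and $\gamma=R(NM)-R(N)$. Then $\gamma\ge0$. If $k\gamma\le\varepsilon_0$, there is a divisor $b$ of $M$ such that, for all $i$ and all $m\mid M$,
$$\Bigl|h_i(Nm)-h_i(N)-\log\frac m{\gcd(m,b)}\Bigr|\le14k\gamma.$$

*Proof.* Write $\lambda_iX_i=\xi_i+NW_i$ with $0\le\xi_i<N$. Let $U_i$ be $W_i\bmod M$ conditioned on the value of $\xi_i$, and let $\mathbb E$ average over the independent variables $\xi_i$. For $m\mid M$,
$$\mathbb EH(U_i\bmod m)=h_i(Nm)-h_i(N).$$
The $\xi_i$ determine $Z\bmod N$, so
$$H_{NM}(Z)-H_N(Z)\ge H(Z\bmod NM\mid\xi_1,\dots,\xi_k)=\mathbb EH(U_1+\dots+U_k).$$
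Thus the nonnegative numbers $\gamma_i=\mathbb E[H(U_1+\dots+U_k)-H(U_i)]$ have sum at most $k\gamma$. In particular $\gamma\ge0$. With $\beta=k\gamma/2$, we also get
$$\mathbb E\,d(U_1,-U_j)\le(\gamma_1+\gamma_j)/2\le\beta\qquad(j\ne1).$$

Fix a value of $\xi_2$ for which $V=-U_2$ satisfies $\mathbb E\,d(U_1,V)\le\beta$. Some value of $\xi_1$ has $d(U_1,V)\le\beta$. By (T1), $d(V,U)\le12\beta$ for a variable $U$ uniform on a subgroup $b\mathbb Z/M\mathbb Z$, where $b\mid M$.

The triangle inequality gives $\mathbb E\,d(U_1,U)\le13\beta$, and then $\mathbb E\,d(-U_j,U)\le14\beta$ for all $j\ne1$. Reduce modulo $m$ and compare entropies, using $H(U\bmod m)=\log(m/\gcd(m,b))$. The error is at most $28\beta=14k\gamma$. ∎

*Proof of Proposition 4.* We may assume $\varepsilon n\ge1$. Define
$$\delta_i(N)=\log|\lambda_i|-\bigl(h_i(N|\lambda_i|)-h_i(N)\bigr)\in[0,\log\Lambda],$$
$$\Delta(N)=\max_i\delta_i(N),\qquad x(N)=R(N)-\frac1k\sum_i\log|\lambda_i|.$$
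Since $h_i(N|\lambda_i|)=H_N(X_1)$, we have
$$H_N(Z)-h_i=\log|\lambda_i|+G-\delta_i,\qquad x=G-\frac1k\sum_i\delta_i.$$

*Step 1: a lower bound for $\Delta$.* Suppose $h(N)\le\log(\varepsilon n)$. By the AM–GM inequality, $\sum ne^{-h_i}\ge k/\varepsilon$. Lemma 5(1) therefore gives
$$(1-2\varepsilon)\Lambda n\ge|S(A)|\ge(1-\varepsilon)n\sum_i|\lambda_i|e^{G-\delta_i}\ge(1-\varepsilon)\Lambda n\,e^{G-\Delta}.$$
Hence $\Delta\ge G+\varepsilon$. As $G\ge0$, we conclude that
$$\max(|x(N)|,\varepsilon)\le\Delta(N)\le\log\Lambda\quad\text{whenever }h(N)\le\log(\varepsilon n).\tag{1}$$

*Step 2: a chain of moduli.* Put $L=2|\lambda_1\cdots\lambda_k|$, $c=\min(\varepsilon_0,1/50)/k$ and $N_0=1$. Note that $14kc\le0.28$. Given $N_t$, proceed as follows.

- If some prime $\ell\mid L$ has $h(N_t\ell)-h(N_t)\le1/3$, set $N_{t+1}=N_t\ell$ and call the step *light*.
- Otherwise set $N_{t+1}=N_tL$ and call the step *heavy*.

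Every step increases $h$ by at most $\log L$. Write $x_t=x(N_t)$ and $\gamma_t=x_{t+1}-x_t$. By Lemma 6, $\gamma_t\ge0$.

We claim that a light step satisfies
$$h(N_{t+1})-h(N_t)\le\gamma_t/c.\tag{2}$$
This is clear if $\gamma_t>c$. Otherwise apply Lemma 6 with $M=\ell$. The case $b=1$ would make the increase in $h$ at least $\log2-0.28>1/3$. So $b=\ell$, and the increase is at most $14k\gamma_t\le\gamma_t/c$.

We also claim that a heavy step satisfies
$$\gamma_t\ge c\min(1,\Delta(N_t)).\tag{3}$$
Again we may assume $\gamma_t\le c$. Apply Lemma 6 with $M=L$. A prime $\ell\mid b$ would have $h(N_t\ell)-h(N_t)\le0.28$, making the step light. So $b=1$. Taking $m=|\lambda_i|$ gives $\delta_i(N_t)\le14k\gamma_t\le\gamma_t/c$ for each $i$.

*Step 3: counting steps.* Since $N_t\to\infty$, eventually $h(N_t)=\log n$. Let $T$ be the last index with $h(N_T)\le\log(\varepsilon n)$. By (1), the numbers $x_0\le\dots\le x_T$ lie in $[-\log\Lambda,\log\Lambda]$. By (2), the light steps before $T$ increase $h$ by at most $(2/c)\log\Lambda$ in total.

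Let $\psi(x)=\min(1,\max(|x|,\varepsilon))$. By (1) and (3), a heavy step with $t<T$ has $x_{t+1}-x_t\ge c\psi(x_t)$. Cover $[-\log\Lambda,\log\Lambda]$ by $O(\log(\Lambda/\varepsilon))$ intervals of the forms $\pm[0,\varepsilon]$, $\pm[2^j\varepsilon,2^{j+1}\varepsilon]$ with $\varepsilon\le2^j\varepsilon\le1$, and $\pm[j,j+1]$ with $j\ge1$. On each interval, $\psi$ is at least the length of the interval. So each interval contains the starting points of at most $1+1/c$ heavy steps.

There are therefore $O_k(\log(\Lambda/\varepsilon))$ heavy steps before $T$, and
$$\log(\varepsilon n)<h(N_{T+1})\le(2/c)\log\Lambda+O_k(\log(\Lambda/\varepsilon))\log L.$$
Since $\log L=O_k(\log\Lambda)$, the proposition follows. ∎

## 3. Proofs of Theorem 1 and Corollary 2

We use the residue class decomposition of [1, 13]. Let $g_i=\gcd(\lambda_j:j\ne i)$ and $g=\prod g_i$. The $g_i$ are pairwise coprime, and $\gcd(g_i,\lambda_i)=1$. Also $\sum g_i\le\Lambda$. Finally $g\le\Lambda^2$, because $g_2\cdots g_k\mid\lambda_1$ and $g_1\mid\lambda_2$.

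Call $A$ *primitive* if $\gcd(A-A)=1$, and *full* if it meets every residue class modulo each $g_i$. An *$i$-class* of $A$ is a nonempty intersection of $A$ with a residue class modulo $g_i$. For a tuple $P=(P_1,\dots,P_k)$, where $P_i$ is an $i$-class, define the *cell* $A_P=\bigcap P_i$ and the set $S_P=\sum\lambda_iP_i$.

There are at most $g$ cells, some possibly empty, and they partition $A$. Reduction modulo the $g_i$ shows that the sets $S_P$ partition $S(A)$. Since $S(A_P)\subset S_P$,
$$\sum_P|S_P\setminus S(A_P)|=\sum_PD(A_P)-D(A).\tag{4}$$

The next lemma combines Proposition 4 with arguments from [1, Lemmas 3.1 and 3.2], [13] and [4, Lemma 4.2].

**Lemma 7.** There is $n_1=\exp(O_k(\log^2\Lambda))$ with the following property. If $A$ is primitive, $n=|A|\ge n_1$ and $D(A)\ge-\Lambda^4$, then every cell has at least $n/(4\Lambda^3)$ elements and has the form $a+gB$ with $B$ full.

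*Proof.* Proposition 4 with $\varepsilon=1/(32\Lambda^4)$ shows that every finite set $B$ satisfies
$$D(B)\le|B|/(16\Lambda^3)+\exp(O_k(\log^2\Lambda)).$$
So, for suitable $n_1$, we have $\sum_PD(A_P)_+-D(A)\le\tau:=n/(8\Lambda^3)$. By (4), every $P$ satisfies
$$|S_P\setminus S(A_P)|\le\tau,\qquad|S_P|-\Lambda|A_P|\le\sum_{P'\ne P}D(A_{P'})-D(A)\le\tau.$$
In particular $\Lambda|A_P|\ge\max_i|P_i|-\tau$.

Some 1-class has at least $n/\Lambda$ elements, so every cell formed with it has at least $n/(2\Lambda^2)$ elements. Every 2-class contains such a cell. Applying the inequality again, every cell has at least $n/(4\Lambda^3)>\tau$ elements.

Now fix $P$, an index $i$, and $j\ne i$. Form $P'$ from $P$ by replacing $P_i$ with any $i$-class $P_i'$, and take $t\in P_i'-P_i$. For $x\in A_P$, the set $\sum_{l\ne j}\lambda_lx+\lambda_jA_{P'}$ lies in $S_P$ and has more than $\tau$ elements. It therefore meets $S(A_P)$, say
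$$\sum_{l\ne j}\lambda_lx+\lambda_jy=\sum_l\lambda_lx_l,\qquad y\in A_{P'},\quad x_l\in A_P.$$
Modulo $g_i^2$ this reads $\lambda_ix+\lambda_jt\equiv\lambda_ix_i$. So the image of $\lambda_iA_P$ modulo $g_i^2$ is invariant under adding $\lambda_jt$.

As $A$ is primitive, the numbers $t$ generate $\mathbb Z/g_i\mathbb Z$. Hence, as $j$ and $t$ vary, the numbers $\lambda_jt$ generate $g_i\mathbb Z/g_i^2\mathbb Z$. Thus $A_P=a+gB$ meets $g_i$ classes modulo $g_i^2$, and so $B$ meets every class modulo $g_i$. ∎

*Proof of Theorem 1.* Let $D_i$ be the deficiency for the coprime coefficients $(\lambda_j/g_i)_{j\ne i}$. Following [13], let $B$ be full, apply (T2) to each of its $g$ sets $S_P$, and sum. This gives
$$(k-1)|S(B)|\ge\sum_ig_i\Bigl|\sum_{j\ne i}\lambda_jB\Bigr|-g,$$
or equivalently
$$(k-1)D(B)\le g+\sum_ig_iD_i(B).\tag{5}$$

We prove the second assertion of the theorem by induction on $k$. We may assume that $A$ is primitive and $D(A)\ge0$. If $C_k$ is large enough, Lemma 7 applies, and the cells are large enough for the induction hypothesis. Write a cell as $a+gB$ with $B$ full.

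If $k=2$, then $D_i=0$, so (5) gives $D(B)\le g\le\Lambda^2$. If $k\ge3$, it gives $D(B)\le\frac12(\Lambda^2+\Lambda\cdot\Lambda^{3k-5})\le\Lambda^{3k-4}$. In both cases (4) yields $D(A)\le g\Lambda^{3k-4}\le\Lambda^{3k-2}$.

For smaller sets use $D(A)\le\Lambda|A|$. Enlarging $C_k$ gives the first assertion. ∎

*Proof of Corollary 2.* Theorem 1 gives the upper bound. A singleton shows $C_{p,q}\ge2$, so assume $q\ge4$. Following Ruzsa's example, let $a=\lfloor\sqrt q\rfloor$, $t=\lfloor\log_2\sqrt q\rfloor$ and
$$A=\sum_{i=0}^tp^{t-i}q^i[a].$$
Repeated reduction modulo $q$ shows that $|A|=a^{t+1}$. Also $|pA+qA|\le a^2(2a-1)^t\le q|A|$. Hence $D(A)\ge|A|\ge\exp(c\log^2q)$. ∎

For large $q$ this set has $D(A)>p^2q^2\ge E_{p,q}$. This justifies the remark about the threshold in Theorem 3.

## 4. Large extremal sets are almost periodic

From now on $(\lambda_1,\lambda_2)=(p,q)$ and $w=p^2q^2$. "Large" means of size at least $\exp(C\log^2q)$, for a sufficiently large absolute constant $C$ that may increase from one lemma to the next. Such a size exceeds all the quantities $q^{O(1)}$ below.

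Call the nonempty classes of a set modulo $p$ its *rows* $P_1,\dots,P_r$, and those modulo $q$ its *columns* $Q_1,\dots,Q_s$. The cells of $A$ are $A_{ij}=P_i\cap Q_j$, and the sets $S_{ij}=pQ_j+qP_i$ partition $S(A)$. Write $P_i=a_i+pP_i'$ and $Q_j=b_j+qQ_j'$, so that $|S_{ij}|=|Q_j'+P_i'|$.

**Lemma 8.** Let $B$ be large and full, with $D(B)\ge pq-w$. Then $d=\gcd(B-B)$ is coprime to $pq$, and $B$ is a progression of difference $d$ with at most $q^{O(1)}$ terms deleted.

*Proof.* Fullness gives $\gcd(d,pq)=1$. After translating and dividing by $d$, we may assume that $B$ is primitive and full. By Lemma 7, all its $pq$ cells are large. For the rows and columns of $B$,
$$\sum_{i,j}\bigl(|Q_j'+P_i'|-|Q_j'|-|P_i'|+1\bigr)=pq-D(B)\le w,$$
and each summand is nonnegative.

By (T3), $P_i'$ and $Q_j'$ are progressions with a common difference $e$, each with at most $w$ terms deleted. Each retains two consecutive terms, so $e=\gcd(P_i'-P_i')=\gcd(Q_j'-Q_j')$. Thus $e$ is independent of $i$ and $j$. Every row and column is constant modulo $e$, and every row meets every column. So $e=1$ by primitivity.

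The row containing $\min B$ therefore contains all but $w$ elements of $\min B+p[q(w+1)]$. Hence every column has an element within $pq(w+1)$ of $\min B$. The same holds at $\max B$. Each column is a progression of difference $q$ with at most $w$ terms deleted, so the lemma follows. ∎

**Lemma 9.** Let $A$ be large and primitive, with $D(A)\ge0$, $\min A=0$ and $\max A=L$. Let $\Pi=(A+pq\mathbb Z)\cap[0,L]$. Then $|\Pi\setminus A|\le q^{O(1)}$.

*Proof.* Lemma 7 and (5) give $D(A_{ij})\le pq$. By (4),
$$\sum_{i,j}|S_{ij}\setminus S(A_{ij})|+\sum_{i,j}\bigl(pq-D(A_{ij})\bigr)\le w,$$
so every summand is at most $w$. By Lemma 8, $A_{ij}$ is a progression with at most $q^{O(1)}$ terms deleted. Its difference is $\gcd(A_{ij}-A_{ij})=pq\,d_{ij}$, with $d_{ij}$ coprime to $pq$.

Let $m_{ij}=\min A_{ij}$ and $y\in P_i$. One of the $w+1$ smallest elements $x$ of $A_{ij}$ satisfies $px+qy\in S(A_{ij})$. All elements of $S(A_{ij})$ are at least $(p+q)m_{ij}$ and are congruent to this number modulo $d_{ij}$. Hence
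$$y\equiv m_{ij}\pmod{d_{ij}},\qquad m_{ij}\le y+q^{O(1)}d_{ij}.\tag{6}$$
Exchanging $p$ and $q$ gives (6) for $y\in Q_j$ as well.

The congruence shows that $d_{ij}$ divides every $d_{ij'}$ and every $d_{i'j}$. So all $d_{ij}$ are equal, and $A$ is constant modulo their common value. That value is therefore 1.

Apply the inequality in (6) first along the row containing 0 and then along each column. This gives $m_{ij}\le q^{O(1)}$ for all $i,j$. The same argument for $L-A$ gives $\max A_{ij}\ge L-q^{O(1)}$. The lemma follows. ∎

**Lemma 10.** In the setting of Lemma 9, one can replace each cell by a progression of difference $pq$ and of the same size, lying in $\Pi$ and in the same class modulo $pq$, without increasing $|S(A)|$.

*Proof.* Let $\Theta=|\Pi\setminus A|$. Choose an interval $W\subset[0,L]$ of length at least $L/(\Theta+1)-2$ that avoids $\Pi\setminus A$, and let $w_0$ be its midpoint. For each cell $T$, let $T^*\supset T\cap W$ be the progression of difference $pq$ having as many elements as $T$ on each side of $W$. Put $A^*=\bigcup T^*\subset\Pi$. We claim that
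$$|pA^*+qB|\le|pA+qB|\quad\text{for every }B\subset\Pi\text{ with }|B|=|A|.\tag{7}$$

Fix a residue class $K$ modulo $p^2q$, and let $B_T=\{b\in B:pT+qb\subset K\}$. The parts of the two sumsets in $K$ are $\bigcup_T(pT^*+qB_T)$ and $\bigcup_T(pT+qB_T)$.

If $B_T$ is nonempty, it contains all but $\Theta$ of the elements in $[0,L]$ of some class modulo $p^2q$. So its gaps, and its distances from $0$ and from $L$, are at most $q^{O(1)}$. As $W$ is long, $J=p(T\cap W)+qB_T$ is a run of consecutive elements of $K$. It has elements on both sides of $z=pw_0+qL/2$.

Suppose $T$ has $t_-$ elements below $W$ and $t_+$ above it. Then $pT^*+qB_T$ is the run $J$ extended by $t_-$ terms downwards and $t_+$ terms upwards. The set $pT+qB_T$ contains $J$, at least $t_-$ elements below $J$ (use $\min B_T$), and at least $t_+$ elements above $J$ (use $\max B_T$). So in each of $(-\infty,z]$ and $(z,\infty)$ it has at least as many elements as $pT^*+qB_T$.

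Within either half-line the sets $pT^*+qB_T$ are nested, so their union is one of them. Summing over the half-lines and over $K$ proves (7).

The same proof works with $p$ and $q$ exchanged. Hence $|pA^*+qA^*|\le|pA^*+qA|\le|pA+qA|$. ∎

## 5. Proof of Theorem 3

Let $\Gamma=\{px+qy:x,y\in\mathbb Z_{\ge0}\}$. It contains every integer that is at least $pq$. For a nonempty finite $F\subset\mathbb Z$ and $m\in\{p,q\}$, let $\mathrm{Ap}_m(F)$ consist of the least element of $F+\Gamma$ in each class modulo $m$. Write $\overline F$ for the mean of $F$, and put
$$\omega(F)=\overline{\mathrm{Ap}_p(F)}+q/2.$$
Counting in each class modulo $p$ gives, for integers $z\ge\min F+pq$,
$$|(F+\Gamma)\cap(-\infty,z]|=z-\omega(F)+(p+q+1)/2.\tag{8}$$

Let $E=E_{p,q}$ if $p\le2$ or $q\ge50$, and let $E=\max\{E_{p,q},\,p(p+q-1)^2/4\}$ otherwise. The next lemma bounds the loss at one end of a sumset.

**Lemma 11.** Let $U$ consist of $r\ge1$ integers that are distinct modulo $p$, and $V$ of $s\ge1$ integers that are distinct modulo $q$. Then
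$$\rho:=2\bigl(\omega(U+V)-\overline U-\overline V\bigr)\le E/(rs).$$

*Proof.* *Step 1: transfer to a circle.* Let $\mathbb T=\mathbb R/pq\mathbb Z$. Define the homomorphism $\theta:\mathbb Z\to\mathbb Z/pq\mathbb Z\subset\mathbb T$ by $\theta(z)\equiv0\pmod p$ and $\theta(z)\equiv z\pmod q$. For real $t$, put
$$K_F(t)=\bigcup_{z\in F,\ z\le t}\bigl(\theta(z)+[0,t-z]\bigr).$$
Then $K_F(t)+K_{F'}(t')\subset K_{F+F'}(t+t')$.

The arcs $\theta(a)+[0,p)$ with $a\in\mathrm{Ap}_q(F)$ partition $\mathbb T$. For $0\le\sigma<p$, the point $\theta(a)+\sigma$ lies in $K_F(t)$ exactly when some element of $F+p\mathbb Z_{\ge0}$ is congruent to $a$ modulo $q$ and is at most $t-\sigma$. This happens exactly when $a\le t-\sigma$. Also, exchanging $p$ and $q$ replaces $\theta(z)$ by $z-\theta(z)$, and so replaces $K_F(t)$ by its reflection $t-K_F(t)$. Therefore
$$|K_F(t)|=\sum_{a\in\mathrm{Ap}_q(F)}\min\bigl(p,(t-a)_+\bigr)=\sum_{a\in\mathrm{Ap}_p(F)}\min\bigl(q,(t-a)_+\bigr).$$
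So $|K_F(t)|$ is the distribution function of the measure
$$\mu_F=\sum_{a\in\mathrm{Ap}_q(F)}\mathbf 1_{[a,a+p]}\,dt=\sum_{a\in\mathrm{Ap}_p(F)}\mathbf 1_{[a,a+q]}\,dt,$$
which has mass $pq$ and barycentre $\omega(F)$.

For $0\le y\le pq$, let $\phi_F(y)$ be the least $t\ge\min F$ with $|K_F(t)|\ge y$. Put $\Phi_F(y)=\int_0^1\phi_F(\sigma y)\,d\sigma$. By (T4), $\phi_{F+F'}(y+y')\le\phi_F(y)+\phi_{F'}(y')$ whenever $y+y'\le pq$. Integrating gives
$$\Phi_{F+F'}(y+y')\le\Phi_F(y)+\Phi_{F'}(y').\tag{9}$$

For $y>0$, $\Phi_F(y)$ is the barycentre of the leftmost part of $\mu_F$ of mass $y$. It is thus at most the barycentre of any part of mass $y$. Each $u\in U$ is at least the element of $\mathrm{Ap}_p(U)$ in its class, and likewise for $V$ and $\mathrm{Ap}_q(V)$. Hence
$$\Phi_U(r\tau)\le\overline U+\tau/2\quad(0\le\tau\le q),\qquad\Phi_V(ps)\le\overline V+p/2.$$
We also have $\Phi_F(pq)=\omega(F)$ and $\Phi_{\{0\}}(y)=y/2$.

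Take $\tau=\min(q,\,p(q-s)/r)$. Applying (9) to $U+V+\{0\}$ with masses $r\tau$, $ps$ and $pq-r\tau-ps$ gives
$$\rho\le p(q+1-s)-(r-1)\tau.\tag{10}$$

*Step 2: comparison with $E_{p,q}$.* If $\tau=q$ or $r=1$, then (10) gives $rs\rho\le E_{p,q}$.

If $r=p$, then $U+\min V$ meets every class modulo $p$, so $\omega(U+V)\le\overline U+\min V+q/2$. Since $\overline V\ge\min V+(s-1)/2$, we get $rs\rho\le ps(q+1-s)\le E_{p,q}$.

This settles $p\le2$. In the remaining case, $2\le r\le p-1$ and $\tau=p(q-s)/r$, so (10) gives
$$rs\rho\le ps(q+r-s)\le p(p+q-1)^2/4.\tag{11}$$
This proves the lemma for $q<50$, so assume $q\ge50$.

For $1\le r_0\le p$ put $x=q(p+1-r_0)/p$. Using the pair $(r_0,\lceil x/2\rceil)$ in the definition of $E_{p,q}$ gives
$$E_{p,q}\ge pr_0x^2/4.\tag{12}$$
By (11) and (12), for $p\ge4$ it suffices to find $r_0$ with
$$\sqrt{r_0}\,(p+1-r_0)/p\ge1+(p-1)/q.$$

- For $4\le p\le17$, take $r_0=2$. The inequality $\sqrt2(1-1/p)\ge1+(p-1)/50$ holds at $p=4$ and $p=17$, and hence between them by concavity.
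- For $p\ge18$, take $r_0=9$. The left side is at least $5/3$, which suffices for $p\le23$. For $p\ge24$ it is at least 2, which suffices because $p<q$.

*Step 3: the case $p=3$, $r=2$, $q\ge50$.* Translate $V$ so that $\min V=0$, and write $U=\{u,u'\}$ with $u<u'$. Let $\alpha\in[1,q]$ be the least element of $V+\Gamma$ not divisible by 3. The four numbers $u,u',u+\alpha,u'+\alpha$ lie in $U+V+\Gamma$ and cover all classes modulo 3. So the elements of $\mathrm{Ap}_3(U+V)$, in increasing order, are at most $u$, $\min(u',u+\alpha)$ and $u'+\alpha$. Their mean is at most $\overline U+\alpha/2$, and hence
$$s\rho\le\sum_{v\in V}(q+\alpha-2v)_+.$$

The elements $v<\alpha$ are multiples of 3. With $m=\lceil\alpha/3\rceil$, they contribute at most $m(q+\alpha-3m+3)\le(\alpha+2)(q+2)/3$. The elements $v\ge\alpha$ contribute at most $(q-\alpha+1)^2/4$. The sum of these two bounds is convex in $\alpha$, so
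$$s\rho\le\max\Bigl\{\frac{q^2}4+q+2,\ \frac{(q+2)^2}3+\frac14\Bigr\}\le\frac{3q^2}8.$$
By (12) with $r_0=1$, we get $2s\rho\le3q^2/4\le E_{3,q}$. ∎

We need one more elementary fact. For $m\ge q$ and $m'\ge p$,
$$p[m]+q[m']=\Gamma\cap\bigl(p(m-1)+q(m'-1)-\Gamma\bigr),\qquad|p[m]+q[m']|=pm+qm'-pq.\tag{13}$$
To see this, write the representations of an integer as $px+qy$ in the form $(x,y)=(x_0+qt,y_0-pt)$ with $t\in\mathbb Z$. The conditions $x\ge0$ and $y<m'$ bound $t$ from below, while $x<m$ and $y\ge0$ bound it from above. For an integer in the displayed intersection, each lower bound is compatible with each upper bound, so all four can be met. The reverse inclusion is clear. Counting only the representation with largest $t$ gives the size $mm'-(m-q)(m'-p)$.

*Proof of Theorem 3.* We may assume that $A$ is primitive and $D(A)\ge0$. By Lemmas 7, 9 and 10, we may then assume that all $rs$ cells are long progressions of difference $pq$. Each starts within $q^{O(1)}$ of 0 and ends within $q^{O(1)}$ of $L$.

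Fix $i,j$. The set $Q_j'$ is a union of $r$ progressions of difference $p$, in distinct classes modulo $p$. Let $U$ and $U'$ be their sets of first and last terms. Define $V$ and $V'$ in the same way from the $s$ progressions of difference $q$ that form $P_i'$. Then
$$\overline{U'}-\overline U+p=\frac pr|Q_j|,\qquad\overline{V'}-\overline V+q=\frac qs|P_i|.$$

As $L$ is large, there is an integer $z$ with $\max(U+V)+pq\le z<\min(U'+V')-pq$. By (13), $Q_j'+P_i'$ agrees with $U+V+\Gamma$ on $(-\infty,z]$, and with $U'+V'-\Gamma$ on $[z+1,\infty)$. Apply (8) to both parts, and then Lemma 11 to the pairs $(U,V)$ and $(-U',-V')$:
$$|S_{ij}|=p+q-\omega(U+V)-\omega(-U'-V')\ge\frac pr|Q_j|+\frac qs|P_i|-\frac E{rs}.$$
Summing over the $rs$ pairs $(i,j)$ gives $|pA+qA|\ge(p+q)|A|-E$.

For sharpness, let $(r,s)$ attain the maximum defining $E_{p,q}$, let $m\ge q$, and put
$$A=p^2[s]+pq[m]+q^2[r].$$
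Reduction modulo $p$ and modulo $q$ shows that $|A|=rsm$. Moreover,
$$pA+qA=p^3[s]+q^3[r]+pq\bigl(p[m+s-1]+q[m+r-1]\bigr).$$
The $rs$ sums in $p^3[s]+q^3[r]$ are distinct modulo $pq$. So (13) gives
$$|pA+qA|=rs\bigl(p(m+s-1)+q(m+r-1)-pq\bigr)=(p+q)|A|-E_{p,q}.\qquad∎$$
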